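# Uniqueness of Equilibrium in Competitive Nonlinear Pricing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Firms compete in menus for consumers who privately know their demand type and their brand tastes. When the two are independent and the market is covered, Armstrong and Vickers (2001) and Rochet and Stole (2002) showed that selling every product at cost plus a fixed fee is an equilibrium. I show that this is the only equilibrium outcome in a symmetric duopoly with monotone hazard rates. Demand types and products may have any dimension, and the result covers asymmetric, mixed and correlated equilibria with bounded markups. It also holds in asymmetric duopolies with log-concave tastes, and with any number of firms under Perloff–Salop, nested logit or convex demand. Strategic complementarity alone is not enough: an asymmetric duopoly with monotone hazard rates and firm-specific products can have an inefficient equilibrium. For Hotelling markets with partial coverage or type-dependent loyalty, I bound the screening distortion in every equilibrium.

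## 1 Introduction

Mobile carriers, airlines and software vendors offer menus of plans, and most customers take a single plan from a single firm. A monopolist in such a market would distort some plans in order to charge more for others. Whether competing firms do the same is a basic question in the theory of price discrimination.

The benchmark answer is due to Armstrong and Vickers (2001) and Rochet and Stole (2002). Suppose every consumer buys, and what he needs is independent of which brand he likes. Then there is an equilibrium in which each firm prices all its products at cost plus a fixed fee, and no consumer's choice of product is distorted.

This result is often read as saying that competition eliminates screening. That reading requires uniqueness, which the argument does not deliver. If rivals charge cost plus a fee, all demand types are equally price-sensitive, so a firm has no reason to screen. If rivals screen, however, price sensitivity varies with the demand type, and a firm may want to screen in response. Screening could therefore sustain itself.

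This paper shows that it cannot, in the original Hotelling duopoly and in the standard models of oligopoly demand listed in Section 3. I impose no single-crossing, convexity or regularity condition on demand types, and firms may hold arbitrary private information about them.

I describe what firm $i$ offers a demand type by two numbers. The *markup* $\pi_i$ is the firm's profit on the product that this type would select. The *full price* $w_i$ adds the *mismatch*, which is the surplus lost because that product is not the efficient one. Let $D_i(w)$ be the firm's share of this type, and let $\sigma_i(w)$ be the rate at which the share falls with $w_i$. The marginal gain from a price cut is

$$
G_i=\underbrace{\pi_i\,\sigma_i(w)}_{\text{markup on new customers}}-\underbrace{D_i(w)}_{\text{loss on existing customers}}. \tag{1}
$$

In ordinary price competition $\pi_i=w_i$, and uniqueness follows by examining the highest and the lowest price. With menus, the argument at the top survives, because a firm can cap its full prices by adding cost-plus-fee contracts. The argument at the bottom fails. The lowest-markup contract may be bought by poorly matched consumers, who face a high full price and are very price-sensitive. The firm need not want to raise that markup.

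Section 3 gets around this by combining incentive constraints across firms. Each firm can raise all markups below any threshold. I attach multipliers to these constraints so that their weighted sum is negative, type by type, unless every firm charges its benchmark fee.

Section 4 shows that this step needs an assumption. In an asymmetric duopoly with monotone hazard rates, screening can indeed sustain itself. That section also bounds the equilibrium distortion when independence or full coverage holds only approximately.

**Related Literature.** Stole (2007) and Armstrong (2016) survey competitive nonlinear pricing. The closest uniqueness result I know is in the working paper of Armstrong and Vickers (2006), who show that *symmetric pure* equilibria of the covered Hotelling duopoly are efficient. To my knowledge, asymmetric and mixed equilibria had not been ruled out even in that market. Tamayo and Tan (2021) study when marginal-cost pricing is the unique equilibrium if firms are confined to two-part tariffs. Two recent papers obtain uniqueness in different models. Gottlieb and Sandmann (2026) treat symmetric equilibria under adverse selection. Ho (2026) treats menus of lotteries over one good per firm, with no separate demand type.

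Screening reappears when the benchmark assumptions fail. See Rochet and Stole (2002) and Yang and Ye (2008) on partial coverage, and Ellison (2005) and Gomes, Lozachmeur and Maestri (2022) on loyalty that varies with the demand type.

The proof draws on several known techniques. The argument from extreme prices is standard in games with strategic complements (Milgrom and Roberts, 1990), and my cap is a menu version of the uniform price cuts of Bergemann, Brooks and Morris (2021). Adding weighted first-order conditions goes back to Rosen (1965). Ui (2008) applies it to correlated equilibria, and Ahunbay and Bichler (2025) use related dual certificates in Bertrand games. Jullien (2000) and Tan (2026) handle a continuum of participation constraints through a cumulative multiplier and a pointwise verification. I apply that device to firms' no-deviation constraints.

## 2 Model

There are $n\ge2$ firms and a unit mass of consumers, each of whom buys from exactly one firm. A consumer has a demand type $\theta\in\Theta$, with an arbitrary distribution, and brand tastes $\varepsilon\in\mathbb R^n$, independent of $\theta$. Firm $i$ can supply any product $q\in Q_i$ at cost $c_i(q)$. Buying it at price $c_i(q)+\pi$ yields utility

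$$
v_i(\theta,q)-c_i(q)-\pi+\varepsilon_i .
$$

The sets $\Theta$ and $Q_i$ are compact metric spaces, and $v_i$ and $c_i$ are continuous.

**Assumption 1.** *The first-best surplus $S(\theta)=\max_{q\in Q_i}[v_i(\theta,q)-c_i(q)]$ does not depend on $i$.*

The mismatch of product $q$ is $\ell_i(\theta,q)=S(\theta)-v_i(\theta,q)+c_i(q)\ge0$. A *menu* $M_i$ is a nonempty compact set of contracts $(q,\pi)\in Q_i\times\mathbb R$. It gives type $\theta$ the full price

$$
w_i=\min_{(q,\pi)\in M_i}\,[\pi+\ell_i(\theta,q)].
$$

Ties within a menu are broken in the firm's favor, so the markup $\pi_i$ is the largest $\pi$ among the minimizers. Thus $\pi_i\le w_i$, with equality exactly when the selected product is efficient.

Firm $i$'s share of a type who faces full prices $w$ is

$$
D_i(w)=\Pr\big(\varepsilon_i-w_i\ge\varepsilon_j-w_j\ \text{ for all } j\big).
$$

Each difference $\varepsilon_i-\varepsilon_j$, $i\ne j$, has a bounded density. Shares are therefore Lipschitz, sum to one, and are unchanged when all prices rise by the same amount.

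**Assumption 2.** *$D_i$ is log-concave in $w_i$. Let $\sigma_i$ be minus its right derivative in $w_i$. Where $D_i>0$, the hazard rate $h_i=\sigma_i/D_i$ is nonincreasing in each $w_j$, $j\neq i$.*

Note that $\sigma_i=0$ where $D_i=0$. The *price game* is the game in which firm $i$ chooses $w_i\in\mathbb R$ and earns $w_iD_i(w)$.

**Assumption 3.** *The price game has a pure equilibrium $p$ at which each $D_i$ is positive and differentiable in $w_i$.*

The first-order conditions give $p_i>0$ and $h_i(p)=1/p_i$.

An *equilibrium* is a joint distribution of $(\theta,M_1,\dots,M_n)$, independent of $\varepsilon$, with three properties:

- $\theta$ has its given distribution.
- The markups offered are uniformly bounded.
- No firm can increase $\mathbb E[\pi_iD_i(w)]$ by replacing $M_i$ with a measurable function of $M_i$.

Menus carry the Hausdorff metric, so $w_i$ is continuous and $\pi_i$ is upper semicontinuous in $(\theta,M_i)$.

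### 2.1 Discussion of Model

Assumption 1 holds when firms share a technology, as in the two benchmark papers. Constant differences in cost or quality can be absorbed into $\varepsilon$.

Assumption 2 makes prices strategic complements. With two firms, it says that the distribution and survival functions of $\varepsilon_2-\varepsilon_1$ are log-concave. It holds for any $n$ if tastes are independent with log-concave densities (Quint, 2014), and it holds under nested logit. Both facts are verified in Appendix A.3.

The solution concept is Bayes correlated equilibrium (Bergemann and Morris, 2016). It includes pure, mixed and correlated equilibria. The bound on markups may depend on the equilibrium, does not constrain deviations, and is automatic when each firm posts a single menu. It sets aside randomization over unbounded prices, which produces additional equilibria even in homogeneous Bertrand competition when total demand is inelastic (Baye and Morgan, 1999).

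### 2.2 Applications

Taking $v_i(\theta,q)=\theta q$ gives the quality model of Mussa and Rosen (1978), which Rochet and Stole (2002) use. Taking $q$ to be a vector of quantities gives the multiproduct tariffs of Armstrong and Vickers (2001) and the preferences of Rochet and Choné (1998). Bundles and lotteries are also products. Because menus may be correlated with $\theta$, the model covers offers personalized on data about usage.

### 2.3 Benchmark: Cost-Plus-Fee Pricing

**Lemma 1** (Armstrong and Vickers; Rochet and Stole). *The menus $M_i=Q_i\times\{p_i\}$ form an equilibrium.*

Against these menus every type faces $w_{-i}=p_{-i}$. Any menu then earns $\pi_iD_i(w_i,p_{-i})\le w_iD_i(w_i,p_{-i})\le p_iD_i(p)$ on each type, which proves the lemma.

## 3 Uniqueness in Covered Markets

I consider five classes of brand tastes.

- **(a) Symmetric duopoly.** $n=2$, and $\varepsilon_2-\varepsilon_1$ is symmetric about zero.
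- **(b) Log-concave duopoly.** $n=2$, and $\varepsilon_2-\varepsilon_1$ has a log-concave density, which need not be symmetric.
- **(c) Perloff and Salop (1985).** The $\varepsilon_i$ are i.i.d. with a log-concave density.
- **(d) Nested logit.** Mean utilities and the partition into nests are arbitrary, and nest $g$ has dissimilarity parameter $\lambda_g\in(0,1]$.
- **(e) Convex demand.** For each $i$, $D_i(\cdot,p_{-i})$ is convex on $[p_i,\infty)$ and strictly convex just above $p_i$.

The uniform Hotelling market belongs to both (a) and (b). Class (e) allows any number of asymmetric firms, provided that none is dominant. Under logit, for example, it says that no share exceeds one half. In (a) and (c), Assumption 3 holds automatically with a symmetric $p$, and I use that $p$.

The analysis has two steps. Step 1 bounds full prices from above. Step 2 shows that markups cannot fall short of this bound.

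**Step 1.** A firm can always add a cost-plus-fee tariff to its menu. Only consumers whose full price is at least the fee will take it, and they will choose efficient products. If the fee is just below the market's highest full prices, measured relative to $p$, these consumers are price-sensitive enough for the cut to pay. Lowering the fee in this way until it reaches $p_i$ gives the following.

**Lemma 2.** *In any equilibrium, almost surely, every firm has $w_i\le p_i$ or $D_i(p_i,w_{-i})=0$. Moreover, the capped prices $u_i=\min\{w_i,p_i\}$ satisfy $D(u)=D(w)$.*

Call firm $i$ *active* if $D_i(u)>0$. An active firm has $\pi_i\le w_i=u_i\le p_i$. From now on I evaluate (1) at the capped prices:

$$
G_i=\pi_i\sigma_i(u)-D_i(u).
$$

This is zero for an inactive firm.

**Step 2.** Suppose a firm raises its low markups by more than its high ones. Any consumer who switches contracts within the menu then moves to a higher markup. Self-selection can only help the firm, so it can be ignored when bounding the gain from below.

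Call $\varphi:\mathbb R\to\mathbb R_+$ a *multiplier* if it is bounded, Lipschitz and nonincreasing. One can read $\varphi(\pi)$ as the total weight on the constraints "do not raise all markups below $K$" over thresholds $K>\pi$.

**Lemma 3.** *In any equilibrium, active firms have $\pi_i\ge0$ almost surely. For every firm $i$ and every multiplier $\varphi$,*

$$
\mathbb E[\varphi(\pi_i)\,G_i]\ge0. \tag{2}
$$

Lemmas 2 and 3 no longer refer to demand types or products. Call a pair $(u,\pi)$ *admissible* if $u\le p$ and every active firm has $0\le\pi_i\le u_i$. An equilibrium generates admissible pairs almost surely.

A single $G_i$ can be positive at an admissible pair, because a firm that is undercut may want to cut its own price. The next lemma shows that, with the right multipliers, the rivals' wish to raise their prices always outweighs this.

**Lemma 4.** *In each of the classes (a)–(d), there are multipliers $\varphi_1,\dots,\varphi_n$ such that every admissible pair satisfies*

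$$
\sum_i\varphi_i(\pi_i)\,G_i\le0. \tag{3}
$$

*In (a), (c) and (d), equality holds only if $u=\pi=p$. In (b), the firms can be labeled so that equality holds only if firm 1 is inactive or $\pi_1=p_1$.*

In (a), the multiplier is the discount $p_i-\pi_i$ itself. In the other classes it is constant. In (c), for instance, the weights are equal, and (3) follows because the total mass of marginal consumers is largest when all prices are equal.

In (e), a firm's inverse hazard rate falls by less than one for one when its rivals cut their prices. The argument from the lowest markup then works after all.

**Lemma 5.** *In class (e), every equilibrium has $u=\pi=p$ almost surely.*

The main result follows from these lemmas.

**Proposition 1.** *Suppose Assumptions 1–3 hold and brand tastes belong to one of the classes (a)–(e). In every equilibrium, almost surely,*

$$
\pi_i=w_i=p_i\qquad\text{for all } i .
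$$

*Every consumer buys an efficient product and pays its cost plus the fee $p_i$ of the firm he chooses.*

Equilibria can thus differ only in contracts that go unchosen and in the choice among equally efficient products. Comparisons of profit and welfare that are based on Lemma 1 do not depend on an equilibrium selection.

**Corollary 1.** *Under the conditions of Proposition 1, suppose firms observe private signals before posting menus, where $\theta$ and the signals are jointly independent of $\varepsilon$. Every Bayes–Nash equilibrium with bounded markups has the cost-plus-fee outcome.*

The corollary holds because applying a function to one's own menu is a feasible deviation in the game with signals. Data about what consumers need therefore changes no firm's profit, even if only one firm has it.

## 4 The Limits of Uniqueness

### 4.1 An Inefficient Equilibrium

Class (a) asks only for monotone hazard rates, whereas class (b) asks for a log-concave density. The weaker condition is insufficient without symmetry.

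**Proposition 2.** *There is a duopoly satisfying Assumptions 1–3, with three demand types and two products per firm, that has a pure equilibrium in which a positive mass of consumers buys inefficient products.*

In the example, both firms sell a standard product that is efficient for everyone, at the benchmark fee. Each also discounts a special product of its own, which suits one small group of consumers and is mismatched for another. Each firm's discount makes the group it suits more price-sensitive at the other firm, and this sustains the other firm's discount.

### 4.2 Type-Dependent Loyalty and Partial Coverage

Now consider a Hotelling duopoly in which both benchmark assumptions may fail. The location $\xi$ is uniform on $[0,1]$ and independent of $\theta$ and the menus. Tastes are

$$
\varepsilon_1=-t(\theta)\xi,\qquad \varepsilon_2=-t(\theta)(1-\xi),
$$

where $t$ is measurable and $0<\underline t\le t(\theta)\le\bar t$. A consumer may also buy nothing and obtain zero. I keep Assumption 1.

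**Proposition 3.** *In every equilibrium of this market, almost surely, each firm with a positive share has $0\le\pi_i\le w_i\le\bar t$. The surplus lost to mismatch satisfies*

$$
\mathbb E\Big[\sum_i (w_i-\pi_i)D_i\Big]\ \le\ 2\bar t\ \mathbb E\Big[\frac{\bar t}{t(\theta)}-1\Big]+4\bar t\ \mathbb E\Big[\frac{\bar t}{t(\theta)}\,\mathbf 1\{S(\theta)\le 3\bar t/2\}\Big]. \tag{4}
$$

*If $t$ is constant and $S(\theta)>3t/2$ almost surely, then cost plus the fee $t$ is the unique equilibrium outcome.*

The last statement derives full coverage in every equilibrium instead of assuming it. More generally, if $t$ is constant, the loss is at most $4t\Pr(S\le3t/2)$. When $S\ge0$ has a bounded density, the loss is therefore $O(t^2)$ as differentiation vanishes, whatever the dimension of the screening problem.

## 5 Conclusion

Cost-plus-fee pricing is the only equilibrium outcome of the covered Hotelling market. The same holds for every symmetric duopoly with monotone hazard rates and for several standard oligopoly demand systems. The proof never solves a firm's screening problem. It uses two deviations whose effect on self-selection can be signed for any preferences.

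Two questions remain. First, I have not proved uniqueness for three or more asymmetric firms with independent log-concave tastes outside classes (d) and (e). Second, the example in Proposition 2 uses firm-specific products. I do not know whether Assumptions 2 and 3 alone suffice when all firms have the same product line.

## A Proofs for Main Results

Throughout, adding a scalar to a vector means adding it to each coordinate.

### A.1 Proof of Lemma 2

For $K\ge0$, let $C(K)$ be the statement that, almost surely, for every $i$,

$$
w_i>p_i+K\quad\Longrightarrow\quad D_i(p_i+K,w_{-i})=0 .
$$

Write $w^K_i=\min\{w_i,p_i+K\}$.

*$C(K)$ implies $D(w^K)=D(w)$.* Take a firm with $w_i>p_i+K$. For almost every taste vector, its offer at price $p_i+K$ is strictly worse than the best offer available under $w$. Lowering all such prices at once therefore changes almost no consumer's choice.

*There is a smallest $K$ for which $C(K)$ holds.* Markups and mismatch are bounded, so $C(K)$ holds for large $K$. Suppose it holds along $K_m\downarrow K$, and let $w_i>p_i+K$. Then $D_i(p_i+K_m,w_{-i})=0$ for large $m$, and continuity gives $D_i(p_i+K,w_{-i})=0$.

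*The smallest $K$ is zero.* Suppose instead that it is positive. By log-concavity and Assumption 3, $h_i(p_i-\eta,p_{-i})\to1/p_i$ as $\eta\downarrow0$. Choose $\eta\in(0,K)$ so that $z_i=p_i+K-\eta$ satisfies $z_i\,h_i(p_i-\eta,p_{-i})>1$ for all $i$.

Take $z\ge z_i$ and $x_{-i}\le p_{-i}+K$ with $D_i(z,x_{-i})>0$. Assumption 2 and translation invariance give

$$
h_i(z,x_{-i})\ge h_i(z_i,p_{-i}+K)=h_i(p_i-\eta,p_{-i}).
$$

Hence

$$
z\,h_i(z,x_{-i})>1. \tag{5}
$$

So $z\mapsto zD_i(z,x_{-i})$ is strictly decreasing on $[z_i,\infty)$ until it reaches zero.

Let firm $i$ replace $M_i$ with $M_i\cup(Q_i\times\{z_i\})$. If $w_i\le z_i$, the full price is unchanged and the markup does not fall. If $w_i>z_i$, the new profit is $z_iD_i(z_i,w_{-i})$, and there are two cases.

- If $D_i(w)=0$, the old profit is zero.
- If $D_i(w)>0$, then $C(K)$ gives $w_i=w_i^K$. By (5) and $w^K_{-i}\le w_{-i}$,

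$$
\pi_iD_i(w)\le w_iD_i(w^K)<z_iD_i(z_i,w^K_{-i})\le z_iD_i(z_i,w_{-i}).
$$

The deviation thus never lowers profit, and it strictly raises profit when $w_i>z_i$ and $D_i(z_i,w_{-i})>0$. In equilibrium this event is null for every $i$. That is $C(K-\eta)$, a contradiction. ∎

### A.2 Proof of Lemma 3

Fix $i$ and a multiplier $\varphi$. For small $\tau>0$, the map $\pi\mapsto\pi+\tau\varphi(\pi)$ is strictly increasing. Let firm $i$ apply it to every contract in its menu.

Fix a type and write $\bar\varphi=\varphi(\pi_i)$. Let the newly selected contract have original markup $\pi'$, mismatch $\ell'$ and new full price $w'=\pi'+\ell'+\tau\varphi(\pi')$. Revealed preference gives

$$
w_i\le\pi'+\ell',\qquad w'\le w_i+\tau\bar\varphi .
$$

It follows that $w_i\le w'$ and $\varphi(\pi')\le\bar\varphi$.

Suppose $\pi'<\pi_i$. Since $\varphi$ is nonincreasing, $\varphi(\pi')=\bar\varphi$, and both displayed inequalities bind. The old contract is then still optimal and carries a higher markup, contrary to the tie-breaking rule. Hence $\pi'\ge\pi_i$, and the new markup is at least $\pi_i+\tau\bar\varphi$.

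If the firm was inactive, its profit stays zero. If it was active, then $w_i=u_i$ and $D_i(w)=D_i(u)$. Its new share lies between $D_i^\tau=D_i(u_i+\tau\bar\varphi,u_{-i})$ and $D_i(u)$, because $w_{-i}\ge u_{-i}$. In both cases the change in profit is at least

$$
\tau\bar\varphi\,D_i^\tau-\pi_i^+\,[D_i(u)-D_i^\tau].
$$

Divide by $\tau$ and let $\tau\downarrow0$. Since $D_i$ is Lipschitz, dominated convergence and the equilibrium condition give

$$
\mathbb E\big[\varphi(\pi_i)\big(D_i(u)-\pi_i^+\sigma_i(u)\big)\big]\le0 .
$$

Taking $\varphi(\pi)=\min\{1,(-\pi)^+\}$ shows that $D_i(u)=0$ almost surely on $\{\pi_i<0\}$. Thus $\pi_i^+\sigma_i(u)=\pi_i\sigma_i(u)$ almost surely, and (2) follows. ∎

### A.3 Proof of Lemma 4

Classes (b) and (c) use the following fact (Bobkov, 1996). If $F$ has a log-concave density $f$, then $I=f\circ F^{-1}$ is concave on $(0,1)$. Indeed, its right derivative at $F(z)$ is the right derivative of $\log f$ at $z$. Extend $I$ continuously to $[0,1]$.

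Unless stated otherwise, $D_i$ and $\sigma_i$ are evaluated at $u$. In (a) and (c), $p$ also denotes the common fee.

*Class (a).* Let $H$ be the distribution function of $\varepsilon_2-\varepsilon_1$. Both $H$ and $1-H$ are log-concave. Where $0<H<1$, the first property gives $H'_-\ge H'_+$ and the second gives the reverse, so $H$ is differentiable there. Also $H'(0)>0$, since otherwise $H$ would equal $1/2$ on $[0,\infty)$. The fee $p=1/(2H'(0))$ satisfies the first-order conditions, which are sufficient by log-concavity.

Let $\varphi_i(\pi)=(p-\pi^+)^+$, and write $y_i=p-\pi_i$ for an active firm. Assume without loss that $d=u_1-u_2\ge0$. Then $D_2=H(d)\ge1/2$, so firm 2 is active and $d\le y_2$. Log-concavity of $H$ gives

$$
\sigma_2\le D_2/p,\qquad D_2\le\tfrac12e^{d/p}\le\tfrac12e^{y_2/p}.
$$

If $D_2=1$, then $y_2\ge d>0$ and $G_1=0$. The sum in (3) is at most $-y_2^2/p<0$.

If $D_2<1$, both firms are active and $\sigma_1=\sigma_2$. Therefore

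$$
\begin{aligned}
y_1G_1+y_2G_2&\le y_1(2D_2-1)-\frac{D_2}{p}(y_1^2+y_2^2)\\
&\le-\frac{D_2}{p}\Big[y_1^2+y_2^2-2y_1\,p\,(1-e^{-y_2/p})\Big],
\end{aligned}
$$

where the second line uses $2-1/D_2\le2(1-e^{-y_2/p})$. Since $p(1-e^{-y_2/p})<y_2$ for $y_2>0$, the bracket is positive unless $y_1=y_2=0$. In that case $u=\pi=p$.

*Class (b).* Form $I$ from the distribution of $\varepsilon_2-\varepsilon_1$. Then $\sigma_i\le I(D_1)$ for both firms, with equality when $0<D_1<1$. Take a supporting line of $I$ at $x^*=D_1(p)\in(0,1)$:

$$
I(x)\le a_1x+a_2(1-x)\quad\text{on }[0,1],\qquad\text{with equality at }x^* .
$$

Evaluating at the endpoints gives $a_1,a_2\ge0$. The first-order conditions are $p_1I(x^*)=x^*$ and $p_2I(x^*)=1-x^*$, so $a_1p_1+a_2p_2=1$.

Label the firms so that $a_1>0$, and let $\varphi_i\equiv a_i$. Then

$$
a_1G_1+a_2G_2\le-\Big(1-\sum_{i\text{ active}}a_i\pi_i\Big)(a_1D_1+a_2D_2)\le0 .
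$$

If firm 1 is active, the second factor is positive. Equality then forces $\sum_{i\text{ active}}a_i\pi_i=a_1p_1+a_2p_2$, and hence $\pi_1=p_1$.

*Class (c).* I first verify the assumptions. For independent tastes with log-concave densities $f_j$ and distribution functions $F_j$,

$$
D_i(w)=\int f_i(w_i-z)\prod_{j\ne i}F_j(w_j-z)\,dz .
$$

The integrand is log-concave and log-supermodular in $(z,w)$. Integrating out a variable preserves log-concavity (Prékopa, 1973) and log-supermodularity (Karlin and Rinott, 1980). This gives Assumption 2.

Now let the densities equal $f$. Put $Y_i=u_i+\max_{j\ne i}(\varepsilon_j-u_j)$, so that firm $i$ is chosen when $\varepsilon_i>Y_i$. The variable $Y_i$ is atomless and independent of $\varepsilon_i$. Hence $D_i$ is differentiable in $u_i$, with $\sigma_i=\mathbb E f(Y_i)$. This is positive at equal prices, so the first-order conditions define a symmetric equilibrium $p$.

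Form $I$ from $F$ and let $g=-I'$, which is nondecreasing and integrable. For almost every $y$,

$$
f(y)\le I(F(y))=I(1)+\mathbb E\big[g(F(\varepsilon_i))\,\mathbf 1\{\varepsilon_i>y\}\big],
$$

with equality in the interior of the support. Let $W$ be the firm chosen at prices $u$. Substituting $y=Y_i$, taking expectations and summing over $i$ gives

$$
\sum_i\sigma_i\le nI(1)+\mathbb E\,g(F(\varepsilon_W))\le nI(1)+\mathbb E\,g\big(F(\max_j\varepsilon_j)\big).
$$

Both inequalities bind at equal prices. Thus $\sum_i\sigma_i(u)\le\sum_i\sigma_i(p)=1/p$. With $\varphi_i\equiv1$,

$$
\sum_iG_i=-\sum_i\sigma_i\,(p-\pi_i)-\Big(1-p\sum_i\sigma_i\Big)\le0 .
$$

Suppose equality holds. Then some $\sigma_i$ is positive, and $\pi_i=p$ whenever $\sigma_i>0$. Let firm $j$ have the lowest $u_j$, so that $D_j\ge1/n$. If $\sigma_j=0$, log-concavity makes $D_j$ constant at all lower own prices, so $D_j=1$. Every $\sigma_i$ would then vanish, which is impossible. Hence $\sigma_j>0$ and $u_j=\pi_j=p$. It follows that $u=p$, so every $\sigma_i$ is positive and $\pi=p$.

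*Class (d).* Choose units so that the logit scale is one. For firm $i$ in nest $g$, with mean utility $b_i$, we have $D_i=r_iP_g$, where

$$
r_i=\frac{e^{(b_i-u_i)/\lambda_g}}{V_g},\qquad V_g=\sum_{j\in g}e^{(b_j-u_j)/\lambda_g},\qquad P_g=\frac{V_g^{\lambda_g}}{\sum_{g'}V_{g'}^{\lambda_{g'}}}.
$$

With $\rho_g=1/\lambda_g-1\ge0$, differentiation gives

$$
h_i=\rho_g(1-r_i)+1-D_i>0 .
$$

Both $r_i$ and $D_i$ are nonincreasing in $u_i$ and nondecreasing in rivals' prices, so Assumption 2 holds.

Let stars denote values at $p$, and set $\varphi_i\equiv1/(p_iD_i^*)$. Since $p_i\sigma_i-D_i=p_iD_i(h_i-h_i^*)$,

$$
\sum_i\frac{p_i\sigma_i-D_i}{p_iD_i^*}=\sum_g\rho_g\frac{P_g}{P_g^*}\Big(1-\sum_{i\in g}\frac{r_i^2}{r_i^*}\Big)+\Big(1-\sum_i\frac{D_i^2}{D_i^*}\Big).
$$

Each parenthesis is nonpositive by the Cauchy–Schwarz inequality. Finally, $G_i=(p_i\sigma_i-D_i)-\sigma_i(p_i-\pi_i)$, and every $\sigma_i$ is positive. This proves (3), with equality only if $\pi=p$ and hence $u=p$. ∎

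### A.4 Proof of Lemma 5

Let $Y\ge0$ be the essential supremum of $\max_{j\text{ active}}(p_j-\pi_j)$. A firm with the largest $p_j-u_j$ has $D_j(u)\ge D_j(p)>0$, so it is active. Therefore $p-Y\le u\le p$ almost surely. If $Y=0$, then $u=p$, all firms are active, and $\pi=p$.

Suppose $Y>0$, and let firm $i$ attain the essential supremum. By Lemma 3, $Y\le p_i$. The convexity condition gives

$$
D_i(p_i+Y,p_{-i})>D_i(p)-Y\sigma_i(p)=(p_i-Y)\sigma_i(p)\ge0
$$

and $\sigma_i(p_i+Y,p_{-i})\le\sigma_i(p)$. Hence $\bar h=h_i(p_i+Y,p_{-i})$ satisfies $(p_i-Y)\bar h<1$.

By translation invariance and Assumption 2, $D_i(u)>0$ and $h_i(u)\le\bar h$ almost surely. Choose $K>p_i-Y$ with $K\bar h<1$. The event $\{\pi_i<K\}$ has positive probability, and on it $G_i\le(K\bar h-1)D_i(u)<0$. This contradicts (2) for $\varphi(\pi)=\min\{1,(K-\pi)^+\}$. ∎

### A.5 Proof of Proposition 1

It suffices to show that $u=\pi=p$ almost surely, since all firms are then active and $w=u$. Lemma 5 covers class (e).

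In the other classes, $(u,\pi)$ is admissible by Lemmas 2 and 3. The sum in (3) is nonpositive by Lemma 4 and has nonnegative expectation by (2). It is therefore zero almost surely, which completes the proof in (a), (c) and (d).

In (b), almost surely firm 1 is inactive or $u_1=\pi_1=p_1$. Either way, $u_1-u_2\ge p_1-p_2$. So firm 2 is active and $h_2(u)\le1/p_2$, which gives

$$
G_2\le(\pi_2/p_2-1)D_2(u)\le0 .
$$

Applying (2) to firm 2 with $\varphi\equiv1$ yields $\pi_2=u_2=p_2$. Then $u_1=p_1$, firm 1 is active, and $\pi_1=p_1$. ∎

### A.6 Proof of Proposition 2

*Tastes.* Let $N=1603.8$ and $p=(N-1,1)$. Define $m(\delta)=(1+\delta)^+$ for $\delta\le0$ and $m(\delta)=e^\delta$ for $\delta\ge0$. Choose the distribution of $\varepsilon_2-\varepsilon_1$ so that

$$
D_2(w)=\min\{1,\ m(\delta)/N\},\qquad\delta=(p_2-w_2)-(p_1-w_1).
$$

The function $m$ is log-concave and convex. So $D_2$ is log-concave, and $D_1$ is concave where positive. This gives Assumption 2. At $p$, we have $\sigma_1=\sigma_2=1/N$ and $p_i\sigma_i=D_i$. Hence $p_i$ is the unique maximizer of $zD_i(z,p_{-i})$, and Assumption 3 holds.

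*Types and products.* There are three types $A$, $B$ and $C$, with masses in the ratio $T:88:1$, where $T$ is large. Each firm has a standard product with zero mismatch for all types, so Assumption 1 holds. Each also has a special product with the following mismatch.

| | $A$ | $B$ | $C$ |
|---|---|---|---|
| Firm 1 | $2$ | $0$ | $0.2+\log1.1$ |
| Firm 2 | $2$ | $0.61$ | $0$ |

Call $p_i$ minus a contract's markup its *discount*. Only the largest discount on each product matters. Denote it by $k_0$ for the standard product and by $k$ for the special one.

In the candidate equilibrium, both firms set $k_0=0$, firm 1 sets $k=1$, and firm 2 sets $k=0.8$. Type $A$ selects the standard products. Types $B$ and $C$ select the special products, with $m(\delta)=0.19$ and $m(\delta)=1.1$ respectively. Both firms have positive shares of every type, so the outcome is inefficient.

*Type $A$.* No menu earns more on $A$ than the candidate, by the argument for Lemma 1. Suppose a menu omits the standard product or has $|k_0|>10^{-4}$. Then $A$ either selects a product with mismatch $2$ or faces a full price more than $10^{-4}$ away from $p_i$. In both cases, profit per consumer of type $A$ falls by at least a fixed positive amount.

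Profit on $B$ and $C$ is bounded above uniformly over menus, so these deviations are unprofitable for large $T$. It remains to show that no menu with $|k_0|\le10^{-4}$ earns more than the candidate on $B$ and $C$, weighted $88:1$.

*Firm 2.* Multiply profits by $N$. Suppose $B$ selects the special product and $k\ge0.61$. Then $C$ selects it too, and profit is

$$
R_2(k)=(1-k)\big[88\,m(k-1.61)+m(k-0.8+\log1.1)\big].
$$

For $k\ge1$, profit is nonpositive whether or not shares are truncated at one. On $[0.61,1]$, each of the two terms is continuously differentiable and piecewise concave, so $R_2$ is concave. Moreover,

$$
R_2'(0.8)=-17.82+0.2\times89.1=0 .
$$

The maximum is thus $R_2(0.8)=3.564$.

In all other cases, $B$ has $m(\delta)\le10^{-4}$ and contributes less than $0.01$. Type $C$ contributes at most $\max_x(1-x)m(x)=1$. The total is below $3.564$.

*Firm 1.* Suppose $C$ selects the special product. Then $k>0$, and $B$ selects it too. Profit is

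$$
R_1(k)=(N-1-k)\Big[89-\frac{88\,m(0.19-k)+m(1+\log1.1-k)}{N}\Big].
$$

This is nonpositive for $k\ge N-1$. On $[0,N-1]$, it is the product of a nonnegative decreasing affine function and a nondecreasing concave function, so it is concave. Moreover,

$$
R_1'(1)=-89+\frac{17.82}{N}+\frac{89.1\,(N-2)}{N}=0.1-\frac{160.38}{N}=0 .
$$

So $k=1$ is optimal in this case.

Suppose instead that $C$ selects the standard product. Profit on a consumer who receives discount $y$ is

$$
(N-1-y)\Big(1-\frac{m(\delta)}N\Big)=N-1-y-m(\delta)+\frac{(1+y)\,m(\delta)}N .
$$

For $C$, now $y=k_0$ and $m(\delta)=e^{0.8-k_0}>2.225$, so profit is below $N-3.2$. The candidate earns more than $N-3.1$ on $C$. The loss therefore exceeds $0.1$.

Type $B$ has no mismatch at firm 1, so $\delta=0.19-y$ for some $y\ge k_0$. Profit is nonpositive if $y\ge N-1$. Otherwise, since $m(\delta)\ge1+\delta$, it is at most

$$
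N-2.19+\frac{(1+y)(1.19-y)}{N}\le N-2.19+\frac{1.2}{N}.
$$

The candidate earns $N-2.19+0.38/N$. The weighted gain on $B$ is at most $88\times0.82/N<0.05$, which is less than the loss on $C$. ∎

### A.7 Proof of Proposition 3

Write $t=t(\theta)$ and $S=S(\theta)$. Firm $i$'s share is

$$
\min\Big\{\frac12+\frac{w_j-w_i}{2t},\ \frac{S-w_i}{t}\Big\},
$$

truncated to $[0,1]$. It has right derivatives and is Lipschitz uniformly in $\theta$.

*Lemmas 2 and 3 hold with $p_1=p_2=\bar t$.* Their proofs are unaffected if the outside option is counted among the available offers. Beyond the properties just noted, they use Assumptions 2 and 3 only to obtain (5).

To verify (5) here, take $\eta<\min\{\underline t,K/2\}$, $z\ge\bar t+K-\eta$, and a rival price of at most $\bar t+K$. Firm $i$'s share is at most $(t+\eta)/(2t)<1$. If it is positive, then $\sigma_i\ge1/(2t)$, so

$$
z\,h_i\ge\frac{\bar t+K-\eta}{t+\eta}>1 .
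$$

This proves the first claim of the proposition and gives $\mathbb E[G_1+G_2]\ge0$.

*The bound.* Let $y=\sum_{i\text{ active}}(\bar t-\pi_i)$. Then

$$
\sum_i(w_i-\pi_i)D_i\le y,\qquad \sum_{i\text{ active}}\pi_i\le2\bar t-y .
$$

If $S>3\bar t/2$, the first term in the minimum is strictly the smaller one at $u$, because $t+u_1+u_2<2S$. Shares then sum to one and $\sigma_i\le1/(2t)$, so

$$
G_1+G_2\le\frac{2\bar t-y}{2t}-1\le\frac{\bar t}{t}-1-\frac{y}{2\bar t}.
$$

If $S\le3\bar t/2$, then $\sigma_i\le1/t$, so

$$
G_1+G_2\le\frac{2\bar t-y}{t}\le\frac{2\bar t}{t}-\frac{y}{2\bar t}.
$$

Taking expectations shows that $\mathbb E y$ is at most the right-hand side of (4).

*Uniqueness.* If $t$ is constant and $S>3t/2$ almost surely, then $y=0$ almost surely. The firm with the lower $u_i$ is active, so $u=(t,t)$. Both firms are then active, and $\pi_i=w_i=t$.

Conversely, cost plus the fee $t$ is an equilibrium by Lemma 1. At that profile the outside option leaves shares unchanged, and it cannot raise a deviator's share. ∎
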